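\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\acts}{\curvearrowright}

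\title[Prime factors from actions of Thompson-like groups]{Prime group measure space factors arising from Thompson-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every free strongly ergodic probability measure preserving action of the Higman--Thompson group $T_d$ or $V_d$ gives rise to a prime II$_1$ factor. For arbitrary free ergodic actions we show that the orbit equivalence relation does not split as a product, and that these groups are not measure equivalent to a product of two infinite groups. The first result follows from a primeness criterion for groups with an unbounded cocycle into a non-amenable permutation representation. The cocycle need not be proper, and the representation need not be mixing or weakly $\ell^2$. The criterion also covers labeled Thompson groups and yields unique prime factorization.
\end{abstract}

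\maketitle
\tableofcontents

\section{Introduction}

A countable group $G$ gives rise to two kinds of II$_1$ factors: the group von Neumann algebra $L(G)$, when $G$ is ICC, and the crossed products $L^\infty(Y)\rtimes G$ by its free ergodic probability measure preserving (p.m.p.) actions. A II$_1$ factor is \emph{prime} if it is not a tensor product of two II$_1$ factors. One-cohomology is a basic source of primeness for both constructions \cite{Pe09,CS13,CKP,Ho16}, most recently in Chifan's work on quasi-cocycles \cite{Ch26}. These results use representations that are weakly contained in the regular one.

Thompson's groups lie outside that framework. Their natural cocycle \cite{Fa03,Hu09} takes values in $\ell^2(G/H)$, where $H$ is the subgroup fixing an interval pointwise. For $V_d$ this subgroup contains free groups. DeBonis, de Santiago and Khan \cite{DSK} nevertheless proved that $L(T_d)$ and $L(V_d)$ are prime. Their criterion \cite[Theorem 4.10]{DSK} requires that $L(G)$ be full and that $L(H)$ be weakly bicentralized. They verify the second condition by means of the large centralizer of $H$. That argument does not extend to free actions, because the centralizer of $H$ does not commute with $L^\infty(Y)\rtimes H$.

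For crossed products, \cite{DSK} obtains the absence of property Gamma for strongly ergodic actions. It also obtains primeness for certain generalized Bernoulli actions with a II$_1$ factor as base, using \cite{Pa}. In this paper we prove primeness for every free strongly ergodic action.

\subsection{Statement of the results}
We view $V_d$, $d\geq2$, as a group of homeomorphisms of the Cantor set $\cC=\{0,\dots,d-1\}^{\mathbb N}$. Call a subgroup $G\leq V_d$ \emph{extremely proximal} if, for any two cones $U$ and $W$, some element of $G$ maps $\cC\setminus U$ into $W$. Every group between $T_d$ and $V_d$ has this property.

\begin{introthm}[Corollary \ref{cor:thompson}]\label{A}
Let $G\leq V_d$ be extremely proximal, for instance $G=T_d$ or $G=V_d$. Let $G\acts(Y,\mu)$ be a free ergodic p.m.p.\ action and put $M=L^\infty(Y)\rtimes G$. If the action is strongly ergodic, then $M$ is prime. For any such action, if $M=P\ot Q$ with $P,Q$ II$_1$ factors, then both $P$ and $Q$ have property Gamma.
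\end{introthm}

For orbit equivalence relations no strong ergodicity is needed.

\begin{introthm}[Theorem \ref{thm:ME}]\label{B}
Let $G\leq V_d$ be extremely proximal. The orbit equivalence relation of a free ergodic p.m.p.\ action of $G$ is never stably isomorphic to a product of two p.m.p.\ equivalence relations with infinite classes. Moreover, $G$ is not measure equivalent to a direct product of two infinite groups.
\end{introthm}

Theorem \ref{A} is an instance of a general criterion. A subgroup is \emph{weakly malnormal} if some finite intersection of its conjugates is finite. We call it \emph{widely malnormal} if for every $n$ it has $n$ conjugates with pairwise finite intersections. A subgroup $N\leq G$ is \emph{relatively ICC} if every nontrivial element of $G$ has an infinite $N$-conjugacy class.

\begin{introthm}[Corollary \ref{cor:criterion}]\label{C}
Let a countable group $G$ act on a countable set $I$ with no invariant mean, and suppose that $G$ has an unbounded $1$-cocycle into $\ell^2(I)$.
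\begin{enumerate}
\item If the point stabilizers are widely malnormal, then $L^\infty(Y)\rtimes G$ is full and prime for every free strongly ergodic p.m.p.\ action $G\acts(Y,\mu)$.
\item If the point stabilizers are weakly malnormal and their normalizers are relatively ICC, then $L(G)$ is full and prime.
\end{enumerate}
\end{introthm}

The hypotheses are purely group-theoretic, and fullness is part of the conclusion. Weak malnormality is not enough in (1); see Remark \ref{rem:sharp}.

It is asked in \cite{DSK} whether the ``$V$-like'' groups coming from cloning systems behave as $V_d$ does. We answer this for the labeled Thompson groups $V_d(\Lambda)=C(\cC,\Lambda)\rtimes V_d$, which come from the cloning systems on $\Lambda\wr S_n$ that duplicate labels. If $\Lambda$ is infinite with property (T), then $V_d(\Lambda)$ has no proper cocycle into any unitary representation.

\begin{introthm}[Corollary \ref{cor:labeled}]\label{D}
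Let $\Lambda$ be a finitely generated group with trivial center. Then $L^\infty(Y)\rtimes V_d(\Lambda)$ is prime for every free strongly ergodic p.m.p.\ action. If $\Lambda$ is ICC, then $L(V_d(\Lambda))$ is prime.
\end{introthm}

\begin{introthm}[Corollary \ref{cor:UPF}]\label{E}
Let $M_1,\dots,M_n$ be factors as in Theorem \ref{C}, and suppose that $M_1\ot\cdots\ot M_n=P\ot Q$ with $P,Q$ II$_1$ factors. Then there are a subset $S\subset\{1,\dots,n\}$ and $t>0$ such that, up to unitary conjugacy, $P=(\bar\bigotimes_{k\in S}M_k)^t$ and $Q=(\bar\bigotimes_{k\notin S}M_k)^{1/t}$.
\end{introthm}

One would like $L^\infty(Y)\rtimes V_d$ to be prime for \emph{every} free ergodic p.m.p.\ action. We do not prove this. By Theorems \ref{A} and \ref{B}, a counterexample would need both tensor factors to have property Gamma, and it could not come from a splitting of the orbit equivalence relation.

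\subsection{Comments on the proofs}
Suppose that $M=A\rtimes G=P\ot Q$. The usual spectral gap argument \cite{Po08} needs one of $P,Q$ to have spectral gap on the bimodule $\ell^2(I)\otimes L^2(M)$. In our setting, a priori, neither does. We show instead that the bimodule is a sum of two pieces, with $P$ having spectral gap on one and $Q$ on the other (Lemma \ref{lem:split}). The decomposition is given by an equivariant field of projections on $\ell^2(I)$, so it splits the cocycle into two cocycles of the measured groupoid. The model for this step is Shalom's splitting theorem for the cohomology of product groups \cite{Sh00}. It is the only step that uses fullness of a tensor factor.

Each of the two cocycles has a Gaussian deformation, as in \cite{Si11,Ho16}. Since the spectral gap is known only on the first chaos, we need a substitute for the deformation that takes values there. We use a truncated Riesz transform, close to the maps built from arrays in \cite{CS13}. It is obtained from a Hilbert transform by Pisier's method \cite{Pi88,JMP18}. An $L^4$ estimate, proved with Cotlar's identity, takes the place of the exactness assumption of \cite{CS13}.

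The proof of Theorem \ref{B} begins, like that of Adams for hyperbolic groups \cite{Ad94}, with an equivariant field of measures on a boundary. The action on $\cC$ is not amenable in general, so a different argument is needed from there. We show that the measures can be taken to have full support, and that such measures determine almost equivariant partitions of $\cC$ into cones.

\section{Preliminaries}

\subsection{von Neumann Algebras}
All von Neumann algebras have separable predual. Let $G\acts^\sigma(A,\tau)$ be a trace preserving action and put $M=A\rtimes G$. We write $x=\sum_gx_gu_g$ for the Fourier expansion of $x\in L^2(M)$, and $\|x\|_4=\tau(|x|^4)^{1/4}$. An automorphism $\sigma_g$ is \emph{properly outer} if $x=0$ is the only element of $A$ with $ax=x\sigma_g(a)$ for all $a\in A$. A II$_1$ factor is \emph{full} if it does not have property Gamma.

For a $G$-set $J$, let $\cH_J=\ell^2(J)\otimes L^2(M)$ be the $M$-bimodule with
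\[
au_g\cdot(\delta_j\otimes\xi)\cdot x=\delta_{gj}\otimes au_g\xi x .
\]
Then $\cH_J\otimes_M\cH_{J'}=\cH_{J\times J'}$, and $\cH_{G/\Sigma}\cong L^2\langle M,e_{A\rtimes\Sigma}\rangle$ for every subgroup $\Sigma$. We use Popa's intertwining relation $\prec_M$ in the following form.

\begin{theorem}[{\cite[Theorem 2.1]{Po06}}]\label{thm:popa}
Let $P\subset M$ be a von Neumann subalgebra and $\Sigma\leq G$. Then $P\prec_MA\rtimes\Sigma$ if and only if $\cH_{G/\Sigma}$ has a nonzero $P$-central vector.
\end{theorem}

If $\Sigma$ is finite, these conditions are equivalent to $P\prec_MA$. If $A$ is abelian and $P$ is a II$_1$ factor, then $P\not\prec_MA$.

\begin{theorem}[{\cite[Theorem 2.1, Corollary 2.3]{Co76}}]\label{thm:connes}
If $Q$ is a full II$_1$ factor, there are a finite set $F\subset\cU(Q)$ and $\kappa>0$ such that
$\|\eta-\tau(\eta)1\|_2^2\leq\kappa\sum_{u\in F}\|u\eta-\eta u\|_2^2$ for all $\eta\in L^2(Q)$. A tensor product of two II$_1$ factors is full if and only if both are.
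\end{theorem}

The next lemma is needed only for Theorem \ref{E}. Part (1) is \cite[Lemma 5.2]{IM22}, in the form given in \cite[Lemma 4.8]{DSK}. Part (2) is \cite[Proposition 12]{OP04}.

\begin{lemma}\label{lem:IMOP}
Let $M=N\ot N_0=P\ot Q$ be two decompositions into II$_1$ factors.
\begin{enumerate}
\item If $P$ is full and $L^2(P)$ is weakly contained in $L^2\langle M,e_N\rangle$ as a $P$-bimodule, then $P\prec_MN$.
\item If $P\prec_MN$, there are $t>0$, a decomposition $M=N^t\ot N_0^{1/t}$ and $u\in\cU(M)$ such that $uPu^*\subset N^t$.
\end{enumerate}
\end{lemma}

\subsection{The Higman--Thompson Groups}
For a nonempty word $w$ in $\{0,\dots,d-1\}$, define $\iota_w:\cC\to\cC$ by $\iota_w(\xi)=w\xi$. Its image $w\cC$ is a \emph{cone} of depth $|w|$. A homeomorphism $g$ is a \emph{prefix replacement} on $w\cC$ if $g\iota_w=\iota_{w'}$ for some $w'$. The group $V_d$ consists of the homeomorphisms that are prefix replacements on all sufficiently deep cones. Its subgroups $T_d$ and $F_d$ consist of the elements that preserve the cyclic order and the lexicographic order, respectively.

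The group $T_d$ is extremely proximal. Indeed, $\cC\setminus U$ is a union of $k$ cyclically consecutive cones, with $k\equiv0\pmod{d-1}$. Choose a partition of $\cC$ into cones with $k$ consecutive members inside $W$. The number $m$ of the remaining members satisfies $m\equiv1\pmod{d-1}$. So we may divide $U$ into $m$ cones and match the two partitions cyclically.

An extremely proximal group preserves no probability measure $\nu$ on $\cC$. Such a measure would satisfy $1-\nu(U)\leq\nu(W)$ for all cones $U$ and $W$, which fails for cones of small measure.

\section{Deformations Associated to Quasi-Regular Representations}

Throughout this section, $G$ acts on a countable set $I$ with no invariant mean, and every stabilizer $G_i$ is weakly malnormal. We let $\pi$ be the representation on $K=\ell^2(I)$ and fix an unbounded cocycle $c:G\to K$. Passing to its real or imaginary part, we assume that $c$ takes values in $K_{\mathbb R}=\ell^2_{\mathbb R}(I)$.

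We also fix a trace preserving action $G\acts^\sigma(A,\tau)$ and write $M=A\rtimes G$ and $\cZ(A)=L^\infty(Y,\mu)$. We assume the following two conditions.
\begin{enumerate}
\item[(O)] For every $i\in I$ and every $g\neq e$ whose $N_G(G_i)$-conjugacy class is finite, $\sigma_g$ is properly outer.
\item[(W)] Either every $G_i$ is widely malnormal, or $A$ is a factor.
\end{enumerate}
Condition (O) holds if $G\acts Y$ is free. It holds for every action if the normalizers $N_G(G_i)$ are relatively ICC.

Put $\cH=\cH_I$. The left action is a normal homomorphism $\Delta:M\to\cB(K)\ot M$, with $\Delta(au_g)=\pi(g)\otimes au_g$. For $B\subset M$, let $\cA_B\subset\cB(\cH)$ be the von Neumann algebra generated by the left and right actions of $B$. If $M=P\ot Q$, then $\cA_P$ and $\cA_Q$ commute and generate $\cA_M$. Hence $\cZ(\cA_P)\subset\cZ(\cA_M)$.

\subsection{Splitting the Bimodule}

\begin{lemma}\label{lem:field}
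Every projection $z\in\cZ(\cA_M)$ lies in $\cB(K)\ot\cZ(A)$. It is thus a measurable field of projections $z(y)\in\cB(K)$, and $z(gy)=\pi(g)z(y)\pi(g)^*$.
\end{lemma}

\begin{proof}
As $z$ commutes with the right action, it lies in $\cB(K)\ot M$. As it commutes with $1\otimes A$, its matrix entries $z_{ji}$ lie in $A'\cap M$. Fix $i$ and put $\zeta=z(\delta_i\otimes1)=\sum_j\delta_j\otimes z_{ji}$.

For $n\in N_G(G_i)$, let $R_n$ be the permutation of $I$ that sends $gi$ to $gni$ and fixes the other orbits pointwise. It commutes with $G$, so $R_n\otimes1\in\cA_M'$ commutes with $z$. Since $u_n(\delta_i\otimes1)u_n^*=(R_n\otimes1)(\delta_i\otimes1)$, we get $u_n\zeta u_n^*=(R_n\otimes1)\zeta$. So the summable function $g\mapsto\sum_j\|(z_{ji})_g\|_2^2$ is invariant under conjugation by $N_G(G_i)$. It therefore vanishes on the infinite classes.

If $g\neq e$ has a finite class, then $a(z_{ji})_g=(z_{ji})_g\sigma_g(a)$ for all $a\in A$, and (O) gives $(z_{ji})_g=0$. Hence $z_{ji}\in A\cap A'$. Equivariance of the field says that $z$ commutes with $\Delta(u_g)$.
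\end{proof}

The next lemma is a variant for tensor factors of the intersection results in \cite[Theorem 6.16]{PV08} and \cite{HPV13}.

\begin{lemma}\label{lem:central}
Let $M=P\ot Q$ with $P,Q$ II$_1$ factors. If $\cH_{I^n}$ has a nonzero $P$-central vector for some $n\geq1$, then $P\prec_MA$.
\end{lemma}

\begin{proof}
Every stabilizer in $I^n$ lies in some $G_i$. By Theorem \ref{thm:popa}, $P\prec_MA\rtimes G_i$ for some $i$, and so $\cH$ has a nonzero $P$-central vector. The projection onto the $P$-central vectors lies in $\cA_P$. Let $z\neq0$ be its central support in $\cA_P$. Since $P$ has a unique trace, $z\cH\cong L^2(P)\otimes\mathcal K$, where $\mathcal K$ is the $Q$-bimodule of $P$-central vectors. Consequently every tensor power of $z\cH$ over $M$ is densely spanned by $P$-translates of $P$-central vectors.

By Lemma \ref{lem:field}, $z$ is an equivariant field. The $k$-th tensor power of $z\cH$ is then the range of the field $z(y)^{\otimes k}$ on $\cH_{I^k}$. Put $f_i(y)=\langle z(y)\delta_i,\delta_i\rangle\geq0$. Then $f_{gi}=\sigma_g(f_i)$, and $f_i\neq0$ for some $i$.

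We claim that there are $i_1,\dots,i_k\in Gi$ with finite joint stabilizer and with $\int f_{i_1}\cdots f_{i_k}\,d\mu>0$. If $A$ is a factor, $f_i$ is constant and the claim is weak malnormality. Otherwise, take more than $1/\mu(\{f_i>0\})$ translates of $i$ whose stabilizers have pairwise finite intersections. The supports of two of the corresponding functions overlap, which proves the claim.

Let $J\subset I^k$ be the orbit of $(i_1,\dots,i_k)$. The range of $z^{\otimes k}$ is not orthogonal to $\cH_J$, so $\cH_J$ has a nonzero $P$-central vector. As $J$ has finite stabilizers, $P\prec_MA$.
\end{proof}

For a finite set $F\subset\cU(M)$, let $L_F$ be the positive operator on $\cH$ with
$\langle L_F\xi,\xi\rangle=\sum_{u\in F}\|u\xi u^*-\xi\|^2$.
We call a field of projections \emph{real} if almost every $z(y)$ preserves $K_{\mathbb R}$.

\begin{lemma}\label{lem:split}
Let $M=P\ot Q$ with $P,Q$ II$_1$ factors, at least one of them full. There are a real projection $z\in\cZ(\cA_M)$, finite sets $E\subset\cU(P)$ and $F\subset\cU(Q)$, and $\varepsilon>0$ such that
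\[
L_F\geq\varepsilon\ \text{ on } z\cH\qquad\text{and}\qquad L_E\geq\varepsilon\ \text{ on }(1-z)\cH .
\]
\end{lemma}

\begin{proof}
Say $Q$ is full. We first find $E$, $F$ and $\varepsilon$ with $L_E+L_F\geq2\varepsilon$. If there are none, there is a net of unit vectors $\xi_n\in\cH$ with $\|u\xi_n-\xi_nu\|\to0$ for all $u\in\cU(P)\cup\cU(Q)$. Their vector states $\psi_n$ on $\cB(K)\ot M$ satisfy $\|\psi_n\circ\operatorname{Ad}\Delta(u)-\psi_n\|\to0$. Let $\psi$ be a weak$^*$ cluster point.

Write $\psi_n\circ\Delta=\tau(d_n\,\cdot)$ with $d_n\in L^1(M)_+$. By the Powers--St\o rmer inequality, the vectors $d_n^{1/2}\in L^2(P)\otimes L^2(Q)$ are almost $Q$-central. By Theorem \ref{thm:connes}, their distance to $L^2(P)$ tends to $0$. Hence $\psi\circ\Delta=\psi\circ\Delta\circ E_P$. On $P$ this state is tracial, so $\psi\circ\Delta=\tau$.

The Cauchy--Schwarz inequality now bounds $|\psi(\Delta(x)T)|$ and $|\psi(T\Delta(x))|$ by $\|T\|\|x\|_2$. Since $\psi$ is central for $\Delta(P)$ and $\Delta(Q)$, it is therefore central for $\Delta(M)$. Its restriction to $\ell^\infty(I)\otimes1$ is then a $G$-invariant mean, a contradiction.

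Let $p\in\cA_P$ and $q\in\cA_Q$ be the spectral projections of $L_E$ and $L_F$ for the interval $[0,\varepsilon)$. These operators commute and $L_E+L_F\geq2\varepsilon$, so $pq=0$. Let $z$ be the central support of $p$ in $\cA_P$, that is, the projection onto $\overline{\cA_Pp\cH}$. Since $q$ commutes with $\cA_P$, we have $qz=0$. Also $p(1-z)=0$. This gives both inequalities.

Finally, the antiunitary $\mathcal J(k\otimes au_g)=\pi(g^{-1})\bar k\otimes(au_g)^*$ satisfies $\mathcal J(x\xi x')=x'^*(\mathcal J\xi)x^*$. It commutes with $L_E$ and normalizes $\cA_P$, so it commutes with $z$. On $K\otimes L^2(Y)$ it is complex conjugation. Thus $z$ is real.
\end{proof}

\subsection{The Gaussian Deformation and its Riesz Transform}
Let $D$ be the $L^\infty$-algebra of $\mathbb R^I$ with the standard product Gaussian measure, with $G$ permuting the coordinates $s_i$. Write $s(k)=\sum_ik_is_i$ for $k\in K$, and put $\tilde M=(D\ot A)\rtimes G$. The Wiener chaos decomposition embeds the $M$-bimodule $L^2(\tilde M)\ominus L^2(M)$ into $\bigoplus_{n\geq1}\cH_{I^n}$. We identify $\cH$ with the first chaos through $k\otimes x\mapsto s(k)x$. The orthogonal projection $P_1:L^2(\tilde M)\to\cH$ is $M$-bimodular.

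Fix a real projection $z\in\cZ(\cA_M)$ and put $b(g,y)=z(y)c(g)$. Then
\[
b(gh,y)=b(g,y)+\pi(g)b(h,g^{-1}y),\qquad\|b(g,y)\|\leq\|c(g)\| .
\]
The real functions $\beta_g=s(b(g,\cdot))$ on $\mathbb R^I\times Y$ are affiliated with the center of $D\ot A$, and they satisfy $\beta_{gh}=\beta_g+\sigma_g(\beta_h)$. So
\[
\alpha_t\Big(\sum_gx_gu_g\Big)=\sum_ge^{it\beta_g}x_gu_g
\]
defines trace preserving automorphisms of $\tilde M$. The map $\varphi_t=E_M\circ\alpha_t|_M$ multiplies the coefficient $x_g$ by $e^{-t^2\|b(g,\cdot)\|^2/2}$. Comparing Fourier coefficients gives, for $x\in M$,
\begin{equation}\label{eq:trans}
\|\alpha_t(x)-x\|_2^2=2\langle x-\varphi_t(x),x\rangle\leq2\|\alpha_t(x)-\varphi_t(x)\|_2^2 .
\end{equation}

For $t>0$, define $r_t:K_{\mathbb R}\to K_{\mathbb R}$ by $r_t(k)=\sqrt{2/\pi}\,(1-e^{-t^2\|k\|^2/2})\,k/\|k\|$ and $r_t(0)=0$. Define a contraction $V_t:L^2(M)\to z\cH$ by
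\[
V_t\Big(\sum_gx_gu_g\Big)=\sum_gr_t(b(g,\cdot))\,x_gu_g .
\]
Note that $\|V_t(x)\|=\sqrt{2/\pi}\,\|x-\varphi_t(x)\|_2$.

\begin{lemma}\label{lem:riesz}
The maps $V_t$ have the following properties.
\begin{enumerate}
\item For $m$ in the algebraic crossed product there is a constant $C_m$ such that $\|V_t(mx)-mV_t(x)\|$ and $\|V_t(xm)-V_t(x)m\|$ are at most $C_mt\|x\|_2$, for all $x\in M$ and $t>0$.
\item For all $m,x\in M$ and $t>0$, both $\|mV_t(x)\|$ and $\|V_t(x)m\|$ are at most $5\|m\|_4\|x\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The radial map $r_t$ is $t$-Lipschitz and commutes with orthogonal transformations. Moreover,
\[
\|b(hgh',y)-\pi(h)b(g,h^{-1}y)\|\leq\|c(h)\|+\|c(h')\| .
\]
For $m=au_h$, comparing Fourier coefficients shows that $C_m=\|a\|\|c(h)\|$ works. The general case follows by linearity.

(2) Let $\epsilon(\lambda)=1$ for $\lambda\geq0$ and $\epsilon(\lambda)=-1$ for $\lambda<0$. Define a unitary operator on $L^2(\tilde M)$ by $S(\sum x_gu_g)=\sum\epsilon(\beta_g)x_gu_g$. For all real $\lambda$ and $\lambda'$,
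\[
\epsilon(\lambda)\epsilon(\lambda')=1-\epsilon(\lambda-\lambda')\big(\epsilon(\lambda)-\epsilon(\lambda')\big).
\]
Apply this with $\lambda=\beta_g$ and $\lambda'=\sigma_{gh^{-1}}(\beta_h)$, whose difference is $\beta_{gh^{-1}}$. For $x$ with finite Fourier support we obtain Cotlar's identity
\[
(Sx)(Sx)^*=xx^*-S\big((Sx)x^*-x(Sx)^*\big).
\]
Taking $2$-norms gives $\|Sx\|_4^2\leq\|x\|_4^2+2\|Sx\|_4\|x\|_4$, so $\|Sx\|_4\leq(1+\sqrt2)\|x\|_4$. By H\"older's inequality and Kaplansky density, $\|m\,Sx\|_2$ and $\|(Sx)m\|_2$ are at most $(1+\sqrt2)\|m\|_4\|x\|$ for all $m,x\in M$.

For $0\neq k\in K_{\mathbb R}$, the first chaos component of $\epsilon(s(k))$ is $\sqrt{2/\pi}\,s(k)/\|k\|$, and for $k=0$ it vanishes. Hence $V_t(x)=P_1S(x-\varphi_t(x))$. As $P_1$ is a bimodular contraction and $\|x-\varphi_t(x)\|\leq2\|x\|$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:rigid}
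Let $M=P\ot Q$ with $P,Q$ II$_1$ factors and $P\not\prec_MA$. Suppose that $L_F\geq\varepsilon>0$ on $z\cH$ for some finite $F\subset\cU(Q)$. Then
\[
\lim_{t\to0}\ \sup_{g\in G}\int_Y\big(1-e^{-t^2\|z(y)c(g)\|^2/2}\big)\,d\mu(y)=0 .
\]
\end{lemma}

\begin{proof}
Let $u\in F$ and $\eta>0$. Choose $m$ in the algebraic crossed product with $\|u-m\|_4\leq\eta$. For $x\in(P)_1$ we have $\|mx-xm\|_2\leq2\eta$, so Lemma \ref{lem:riesz} gives
\[
\|uV_t(x)-V_t(x)u\|\leq10\eta+\|mV_t(x)-V_t(x)m\|\leq12\eta+2C_mt .
\]
Since $V_t(x)\in z\cH$, the spectral gap shows that $\|V_t(x)\|\to0$ uniformly on $(P)_1$ as $t\to0$. By \eqref{eq:trans},
\[
\eta_t:=\sup_{x\in(P)_1}\|\alpha_t(x)-x\|_2\longrightarrow0 .
\]

Let $x\in(Q)_1$. As $\alpha_t(x)$ commutes with $\alpha_t(P)$, we have $\|v\alpha_t(x)v^*-\alpha_t(x)\|_2\leq2\eta_t$ for all $v\in\cU(P)$. By convexity, $\alpha_t(x)$ is within $2\eta_t$ of $P'\cap\tilde M$. Lemma \ref{lem:central} shows that $P'\cap\tilde M\subset M$. Hence $\|\alpha_t(x)-\varphi_t(x)\|_2\leq2\eta_t$, and \eqref{eq:trans} gives $\|\alpha_t(x)-x\|_2\leq3\eta_t$.

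Thus $\|\alpha_t(w)w^*-1\|_2\leq4\eta_t$ for every $w$ in the group $\cU(P)\cU(Q)$. Let $\xi$ be the element of least $2$-norm in the closed convex hull of the unitaries $\alpha_t(w)w^*$. Then $\|\xi-1\|_2\leq4\eta_t$ and $\alpha_t(w)\xi=\xi w$ for all such $w$. This group generates $M$, so $\alpha_t(x)\xi=\xi x$ for all $x\in M$. In particular $\|\alpha_t(u_g)-u_g\|_2\leq8\eta_t$ for all $g\in G$. The integral in the statement equals $\frac12\|\alpha_t(u_g)-u_g\|_2^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Under the standing assumptions of this section, let $M=P\ot Q$ with $P,Q$ II$_1$ factors, at least one of them full. Then $P\prec_MA$ or $Q\prec_MA$.
\end{theorem}

\begin{proof}
Suppose not, and take $z$ from Lemma \ref{lem:split}. Apply Lemma \ref{lem:rigid} to $z$, and then to $1-z$ with $P$ and $Q$ exchanged. We have
\[
\|c(g)\|^2=\|z(y)c(g)\|^2+\|(1-z(y))c(g)\|^2,
\]
and $\lambda\mapsto1-e^{-\lambda}$ is subadditive on $[0,\infty)$. So for some $t>0$ we get $1-e^{-t^2\|c(g)\|^2/2}\leq\frac12$ for all $g\in G$. This is impossible, since $c$ is unbounded.
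\end{proof}

\subsection{Fullness and Primeness}
The standing assumptions on $G$ already exclude inner amenability. Results of this kind appear in \cite{CSU16}, and for Thompson's groups $T$ and $V$ in \cite{HO17}.

\begin{lemma}\label{lem:inner}
Every conjugation invariant mean on $G$ is supported on a finite set.
\end{lemma}

\begin{proof}
As $I$ has no invariant mean, there are a finite set $F\subset G$ and $\kappa>0$ with $\|\xi\|\leq\kappa\sum_{g\in F}\|\pi(g)\xi-\xi\|$ for all $\xi\in K$. The same inequality holds for $\pi\otimes\rho$, for any unitary representation $\rho$: apply it to the function $i\mapsto\|\xi_i\|$. Put $C=2\kappa\sum_{g\in F}\|c(g)\|$.

Let $m$ be a conjugation invariant mean. It is a weak$^*$ limit of probability measures $m_n$ that are asymptotically conjugation invariant in norm. For $r>0$, let $f(h)$ be the point nearest to $c(h)$ in the ball of radius $r$. Then $\|f(ghg^{-1})-\pi(g)f(h)\|\leq2\|c(g)\|$. Take $\rho$ to be the conjugation representation on $\ell^2(G)$, and apply the inequality to $\sum_hm_n(h)^{1/2}f(h)\otimes\delta_h$. In the limit we get
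\[
\int\min(r,\|c(h)\|)\,dm(h)\leq C\qquad\text{for all }r>0 .
\]

Put $T_m=\int\pi(h)\,dm(h)$. The vector $(1-\pi(h))c(g)=c(h)-\pi(g)c(g^{-1}hg)$ has norm at most $2\|c(g)\|$. Taking $r=2\|c(g)\|$, we obtain $\|(1-T_m)c(g)\|\leq2C$ for all $g$. The convolution powers of $m$ are again conjugation invariant, so $\|(1-T_m^k)c(g)\|\leq2C$ for all $k$ and $g$. Since $c$ is unbounded, the mean ergodic theorem shows that $T_m$ fixes some $v\neq0$. Then $\int\|\pi(h)v-v\|^2dm(h)=0$.

Let $\Sigma$ be the setwise stabilizer of the finite set on which $|v|$ attains its maximum, and let $i$ be a point of that set. Then $m(\Sigma)=1$, so every finite intersection of conjugates of $\Sigma$ has mean $1$. Now $\Sigma\cap G_i$ has finite index in $\Sigma$, and $G_i$ is weakly malnormal. Hence one of these intersections is finite.
\end{proof}

\begin{corollary}[Theorem \ref{C}]\label{cor:criterion}
Suppose either that the $G_i$ are widely malnormal and $A=L^\infty(Y)$ for a free strongly ergodic action, or that the $N_G(G_i)$ are relatively ICC and $A=\mathbb C$. Then $M$ is a full prime II$_1$ factor.
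\end{corollary}

\begin{proof}
Conditions (O) and (W) hold in both cases. Fullness follows by Choda's argument \cite{Cho82}. Let $(x_n)$ be a central sequence of unitaries and $\omega$ a free ultrafilter. Then $m(F)=\lim_\omega\sum_{g\in F}\|(x_n)_g\|_2^2$ is a conjugation invariant mean, which is finitely supported by Lemma \ref{lem:inner}.

It has no atom at any $g\neq e$. In the second case this is because $G$ is ICC. In the first, asymptotic commutation with $1_B$ gives $\|1_B(x_n)_g\|_2\to0$ whenever $gB\cap B=\emptyset$, and countably many such sets $B$ cover $Y$. Hence $\|x_n-E_A(x_n)\|_2\to0$, and strong ergodicity shows that $(x_n)$ is trivial.

If $M=P\ot Q$ with $P,Q$ II$_1$ factors, then both are full. Theorem \ref{thm:main} intertwines one of them into the abelian algebra $A$, which is impossible.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $G=(\mathbb F_2\times\mathbb F_2)\rtimes\mathbb Z/2$, where $\mathbb Z/2$ exchanges the factors, and let $H=\mathbb F_2\times\{e\}$. Then $H$ is weakly malnormal, $G/H$ has no invariant mean, and $G$ has an unbounded cocycle into $\ell^2(G/H)$. Induce to $G$ the product of two Bernoulli actions of $\mathbb F_2$. The resulting action is free and strongly ergodic, but its crossed product is not prime. So ``widely'' cannot be replaced by ``weakly'' in Theorem \ref{C}(1).
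\end{remark}

\begin{corollary}[Theorem \ref{E}]\label{cor:UPF}
Let $M_k=A_k\rtimes G_k$, $1\leq k\leq n$, be as in Corollary \ref{cor:criterion}. Up to amplification and unitary conjugacy, every decomposition $M_1\ot\cdots\ot M_n=P\ot Q$ into II$_1$ factors comes from a partition of $\{1,\dots,n\}$.
\end{corollary}

\begin{proof}
We use induction on $n$, the case $n=1$ being primeness. Put $N=M_1\ot\cdots\ot M_{n-1}$ and $M=N\ot M_n=(N\ot A_n)\rtimes G_n$. This action of $G_n$ satisfies (O) and (W), and $P,Q$ are full by Theorem \ref{thm:connes}. By Theorem \ref{thm:main} we may assume that $P\prec_MN\ot A_n$.

Then $L^2\langle M,e_{N\ot A_n}\rangle$ contains the $P$-bimodule $L^2(P)$. As $A_n$ is amenable, $L^2\langle M,e_{N\ot A_n}\rangle$ is weakly contained in $L^2\langle M,e_N\rangle$. By Lemma \ref{lem:IMOP} we may assume, after a unitary conjugation, that $P\subset N^t$. Then $N^t=P\ot Q_0$ and $Q=Q_0\ot M_n^{1/t}$, where $Q_0=P'\cap N^t$. If $Q_0$ is finite dimensional, we are done. Otherwise we apply the induction hypothesis to $N$.
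\end{proof}

\section{Properties of the Higman--Thompson Groups}

\subsection{The Cocycle}
We recall the cocycle of Farley and Hughes \cite{Fa03,Hu09}; see also \cite[Theorem 5.5]{DSK}. Fix an extremely proximal subgroup $G\leq V_d$. Let $\cX$ be the set of all the maps $\iota_w$, and let $I=\{g\iota_w:g\in G,\ \iota_w\in\cX\}$. We call the elements of $I$ \emph{charts}. The group $G$ acts on $I$ by composition, and $G_i$ consists of the elements that fix the image of $i$ pointwise.

\begin{proposition}\label{prop:cocycle}
The formula $c(g)=1_{g\cX}-1_\cX$ defines a proper cocycle into $\ell^2(I)$. There is no invariant mean on $I$, and the stabilizers $G_i$ are widely malnormal. If $G$ contains $T_d$, then the normalizers $N_G(G_i)$ are relatively ICC.
\end{proposition}

\begin{proof}
Let $D(g)$ be the finite set of nonempty words $w$ with $g\iota_w\notin\cX$. Then $\|c(g)\|^2=|D(g)|+|D(g^{-1})|$. The set $D(g)$ is closed under taking nonempty prefixes. So if $|D(g)|<n$, then $g$ is a prefix replacement on every cone of depth $n$. There are finitely many such $g$, because $\cC$ has finitely many partitions into $d^n$ cones. Thus $c$ is proper.

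The equivariant map $I\to\cC$, $i\mapsto i(0^\infty)$, would carry an invariant mean to an invariant probability measure. So there is no invariant mean.

Given $i\in I$, choose a cone $U$ in its image and disjoint cones $W_1,\dots,W_n$. Take $g_j\in G$ with $g_j(\cC\setminus U)\subset W_j$. The image of $g_ji$ contains $\cC\setminus W_j$, so any two of these images cover $\cC$. Hence the groups $g_jG_ig_j^{-1}$ have pairwise trivial intersections.

For the last assertion we may take $i=\iota_w$. Given $g\neq e$, choose a cone $U$ with $gU\cap U=\emptyset$ that is either contained in $w\cC$ or disjoint from it. The infinitely many elements $h\in F_d$ supported in $U$ normalize $G_i$. The conjugates $hgh^{-1}$ are distinct, since $hgh^{-1}=gh^{-1}$ on $U$.
\end{proof}

\subsection{Primeness}

\begin{corollary}[Theorem \ref{A}]\label{cor:thompson}
Let $G\leq V_d$ be extremely proximal and let $G\acts(Y,\mu)$ be a free ergodic p.m.p.\ action. If $L^\infty(Y)\rtimes G=P\ot Q$ with $P,Q$ II$_1$ factors, then neither $P$ nor $Q$ is full. If the action is strongly ergodic, then $L^\infty(Y)\rtimes G$ is prime.
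\end{corollary}

\begin{proof}
The group $G$ is infinite, so the proper cocycle of Proposition \ref{prop:cocycle} is unbounded. Apply Theorem \ref{thm:main} and Corollary \ref{cor:criterion}.
\end{proof}

When $T_d\leq G\leq V_d$, conditions (O) and (W) hold for every trace preserving action on every tracial von Neumann algebra. So Theorem \ref{thm:main} applies to all of these actions. For $A=\mathbb C$, Corollary \ref{cor:criterion} recovers the primeness of $L(T_d)$ and $L(V_d)$ from \cite{DSK}.

\begin{corollary}[Theorem \ref{D}]\label{cor:labeled}
Let $\Lambda$ be finitely generated with trivial center, and let $C(\cC,\Lambda)$ be the group of locally constant maps $\cC\to\Lambda$. Then $G=C(\cC,\Lambda)\rtimes V_d$ satisfies the hypotheses of Theorem \ref{C}(1). If $\Lambda$ is ICC, it satisfies those of Theorem \ref{C}(2).
\end{corollary}

\begin{proof}
Let $G$ act on $\cC\times\Lambda$ by $(f,g)(\xi,\lambda)=(g\xi,f(g\xi)\lambda)$, and extend $\iota_w$ by $\iota_w(\xi,\lambda)=(w\xi,\lambda)$. Let $I$ be the set of maps $\gamma\iota_w$, $\gamma\in G$, taken modulo precomposition with left translations of $\Lambda$. Let $\cX\subset I$ be the set of classes of the $\iota_w$. As before, $\gamma\mapsto1_{\gamma\cX}-1_\cX$ is a cocycle into $\ell^2(I)$ which is unbounded on $V_d$, and $I$ has no invariant mean. It suffices to consider the stabilizer of the class $i$ of $\iota_w$. It consists of the pairs $(f,g)$ such that $g$ is the identity on $w\cC$ and $f$ is constant on $w\cC$.

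Take disjoint cones $W_0,\dots,W_n$. For $1\leq j\leq n$, choose $g_j\in V_d$ such that $U_j=g_j(w\cC)$ contains $\cC\setminus W_j$. Let $F$ be a finite generating set of $\Lambda$. Choose disjoint cones $C_{j,a}\subset W_0$, for $1\leq j\leq n$ and $a\in F$, that do not cover $W_0$. Let $f_j\in C(\cC,\Lambda)$ be equal to $a$ on $C_{j,a}$ and to $e$ elsewhere.

Suppose that $(f,g)$ fixes both $f_jg_ji$ and $f_kg_ki$, with $j\neq k$. Then $g=e$. Moreover, there are constants $\lambda,\lambda'$ with $f=f_j\lambda f_j^{-1}$ on $U_j$ and $f=f_k\lambda'f_k^{-1}$ on $U_k$. The uncovered part of $W_0$ shows that $\lambda=\lambda'$. The cone $C_{j,a}$ shows that $\lambda$ commutes with $a$. So $\lambda=e$ and $f=e$. Thus $G_i$ is widely malnormal.

The normalizer of $G_i$ contains the elements of $V_d$ that preserve $w\cC$. It also contains the maps in $C(\cC,\Lambda)$ that are constant on $w\cC$ and on its complement. If $g\neq e$, the former give $(f,g)$ infinitely many conjugates, as in Proposition \ref{prop:cocycle}. If $g=e$, $f\neq e$ and $\Lambda$ is ICC, the latter do.
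\end{proof}

\subsection{Orbit Equivalence Relations}
We begin with the partitions determined by a measure. Let $\nu$ be a probability measure on $\cC$ and let $\varepsilon>0$. Call a cone $U$ \emph{$\varepsilon$-small} if
\[
\nu(U)-\max_{\xi\in U}\nu(\{\xi\})\leq\varepsilon .
\]
Subcones of $\varepsilon$-small cones are $\varepsilon$-small, and every point lies in an $\varepsilon$-small cone. By compactness, the maximal $\varepsilon$-small cones form a finite partition of $\cC$. Let $v_\varepsilon(\nu)$ be the set of the corresponding charts $\iota_w$. This finite set has a finite stabilizer in $V_d$, because the images of its members cover $\cC$.

\begin{lemma}\label{lem:partition}
If $\nu$ has full support and $g\in V_d$, then $v_\varepsilon(g\nu)=g\,v_\varepsilon(\nu)$ for all sufficiently small $\varepsilon$.
\end{lemma}

\begin{proof}
Choose $n\geq1$ such that $g$ is a prefix replacement on every cone of depth $n$. As $\nu$ has full support, for small $\varepsilon$ no cone of depth at most $n$ is $\varepsilon$-small. Let $U$ be a maximal $\varepsilon$-small cone and $U^+$ its parent. Then $g$ is a prefix replacement on $U^+$, so $gU$ is a cone with parent $gU^+$. For $g\nu$, the cone $gU$ is $\varepsilon$-small and $gU^+$ is not. Hence $g$ carries the first partition onto the second by prefix replacements.
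\end{proof}

\begin{theorem}[Theorem \ref{B}]\label{thm:ME}
Let $G\leq V_d$ be extremely proximal, and let $\cR$ be the orbit equivalence relation of a free ergodic p.m.p.\ action of $G$. No amplification of $\cR$ is a product of two p.m.p.\ equivalence relations with infinite classes. Moreover, $G$ is not measure equivalent to a product of two infinite groups.
\end{theorem}

\begin{proof}
Two groups are measure equivalent if and only if they have stably orbit equivalent free ergodic p.m.p.\ actions \cite[Theorem 2.5]{Fu11}. So if either assertion fails, then for some action an amplification $\cR^t$ is generated by two commuting countable groups $\Lambda_1,\Lambda_2$ of transformations, each with infinite orbits. We will show that the orbit relation $\cS$ of $\Lambda_1$ is hyperfinite.

By symmetry the same then holds for $\Lambda_2$. In the first case, $\cR^t$ is a product of two hyperfinite relations. In the second, $\Lambda_1$ and $\Lambda_2$ act freely, so they are amenable. Either way $\cR$ is hyperfinite and $G$ is amenable. This is absurd, because $G$ preserves no probability measure on $\cC$.

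Let $\hat G=G\times\mathbb Z/N$ and $\hat Y=Y\times\mathbb Z/N$, with $N\geq t$. We realize $\cR^t$ as the restriction of the orbit relation of $\hat G\acts\hat Y$ to a subset $Z$ of positive measure. The group $\hat G$ acts on $\cC$ and $I$ through $G$, and $c$ is proper on $\hat G$. Define a cocycle $\gamma$ with values in $\hat G$ by $\lambda y=\gamma(\lambda,y)y$, for $\lambda\in\Lambda_1\Lambda_2$ and $y\in Z$.

\smallskip
\emph{Step 1: there is a measurable field $\nu:Z\to\operatorname{Prob}(\cC)$ with $\nu_{py}=\gamma(p,y)\nu_y$ for all $p\in\Lambda_1$.}

When $c(g)\neq0$, let $m_g$ be the image of the probability measure $|c(g)|^2/\|c(g)\|^2$ under $i\mapsto i(0^\infty)$. Define $m_g$ arbitrarily otherwise. We have $\|c(hgh')-\pi(h)c(g)\|\leq\|c(h)\|+\|c(h')\|$, and $c$ is proper. So for fixed $h$ and $h'$,
\[
\|m_{hgh'}-hm_g\|\longrightarrow0\qquad\text{as }g\to\infty .
\]

There are $q_n\in\Lambda_2$ with $\gamma(q_n,\cdot)\to\infty$ in measure. Indeed, the orbits of $\Lambda_2$ are infinite, so the transition probabilities on them of a symmetric generating random walk tend to zero. Put $g_n(y)=\gamma(q_n,y)^{-1}$. Since $p$ and $q_n$ commute,
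\[
g_n(py)=\gamma(p,y)\,g_n(y)\,\gamma(p,q_ny)^{-1}.
\]
The distribution of $\gamma(p,q_n\,\cdot)$ does not depend on $n$. Hence $\|m_{g_n(py)}-\gamma(p,y)m_{g_n(y)}\|\to0$ in measure. Any weak$^*$ cluster point of the fields $y\mapsto m_{g_n(y)}$ in $L^1(Z;C(\cC))^*$ is as required.

\smallskip
\emph{Step 2: the measures $\nu_y$ can be taken to have full support.}

For $q\in\Lambda_2$, the field $y\mapsto\gamma(q,y)^{-1}\nu_{qy}$ is again $\Lambda_1$-equivariant. Replace $\nu$ by a convex combination of all these fields, with positive weights. Then the supports $E_y=\operatorname{supp}\nu_y$ are equivariant under both $\Lambda_1$ and $\Lambda_2$. By ergodicity they extend to a $\hat G$-equivariant field of nonempty closed sets on $\hat Y$.

Let $U$ be a cone and let $\delta$ be the probability that $E_y\cap U=\emptyset$. By extreme proximality and invariance of the measure, $E_y\subset W$ with probability at least $\delta$, for every cone $W$. These events are disjoint for disjoint cones, so $\delta=0$. Thus $E_y=\cC$ almost everywhere.

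\smallskip
\emph{Step 3: $\cS$ is hyperfinite.}

Put $v_j(y)=v_{1/j}(\nu_y)$. Let $\cS_k$ consist of the pairs $(gy,y)\in\cS$, with $g\in\hat G$, such that $v_j(gy)=g\,v_j(y)$ for all $j\geq k$. These are increasing equivalence relations, and their union is $\cS$ by Lemma \ref{lem:partition}. The map $v_k$ takes countably many values, each with a finite stabilizer. So the restriction of $\cS_k$ to each level set of $v_k$ has finite classes. As $\cS_k$ preserves a probability measure, Poincar\'e recurrence shows that almost all of its classes are finite. Hence $\cS$ is hyperfinite.
\end{proof}

\end{document}
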